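\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{enumitem}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\enc}[1]{\langle #1 \rangle}

\title{Finding Core Points of Linear Production Games\\ with Non-transferable Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez Mori and Toriello showed that a non-transferable utility linear production (NTU LP) game has a non-empty core whenever its valuations satisfy a dual cone condition, and that testing core membership is co-NP-complete.
We determine the complexity of finding the point that their theorem promises.
With at most two resources, an exact core point can be found in polynomial time.
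With three or more, the problem is PPAD-complete, even for non-negative data.
Already with one resource, deciding whether the core meets a utilitarian or maximin welfare target is $\Sigma_2^p$-complete, and so is deciding non-emptiness when the condition is dropped.
Finally, we formalize and settle their conjecture that all core points can be hard to verify.
It is false under the dual cone condition and, unless $\text{NP}=\text{co-NP}$, true for balanced games in general.
\end{abstract}

\section{Introduction}
\label{sec: introduction}

In this paper, we study how to compute a core point of a \emph{non-transferable utility linear production} (NTU LP) game.
These games were introduced by Mart\'inez Mori and Toriello \cite{MT} to model players who pool resources to produce public goods.
A plan is in the core if no coalition can use its own resources to make all of its members better off.

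The two principal theorems of \cite{MT} leave a gap between existence and computation.
The first guarantees a non-empty core under a dual cone condition, which holds in particular for non-negative valuations, but it supplies no efficient algorithm.
The second says that recognizing core points is co-NP-complete.
The authors conjecture that this hardness extends to all points of the core.
They also ask for efficiently computable, core-stable generalizations of Lindahl equilibria.
We show that whether efficient computation is possible depends on the number of resources, and we locate the threshold.

\subsection{Motivating Example: Money, Buses, and Drivers}

Consider several districts that plan a joint transit system.
If they contribute only money, then each district's contribution is a natural measure of its weight.
Maximizing the weighted product of their utilities gives a stable plan, although possibly one with irrational frequencies.

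Now suppose that they also contribute buses and drivers.
A district's weight depends on the exchange rates between the resources.
The weights determine the plan, and the plan determines which resources are scarce, and hence the rates.
With two resources there is one rate, which can be found by bisection.
With three resources there are two rates, and the planner faces a fixed point problem in the plane.
One might hope to avoid this problem, since the core is often much larger than the set of plans supported by prices.
Our lower bound shows that, in the worst case, it cannot be avoided.

\subsection{Contributions}

We prove the following.
\begin{enumerate}
\item
Under the dual cone condition, finding an exact core point takes polynomial time with at most two resources and is PPAD-complete with three or more (Theorem~\ref{thm: main}).
This is our main result.
The upper bounds need no assumption beyond those of the non-emptiness theorem of \cite{MT}.
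\item
In the single-resource class for which \cite{MT} proves co-NP-completeness of membership, the decision version of welfare optimization over the core is $\Sigma_2^p$-complete.
If one good may have negative valuations, so is non-emptiness (Theorem~\ref{thm: sigma}).
\item
Under the dual cone condition, some core point always has a short certificate of membership.
For general balanced games this is impossible unless $\text{NP}=\text{co-NP}$ (Theorem~\ref{thm: conjecture}).
\end{enumerate}
The lower bound for three resources rests on a core convergence theorem whose error is exponentially small in the number of players (Theorem~\ref{thm: replica}).

Section~\ref{sec: related} reviews earlier work.
Section~\ref{sec: core} sets up the framework and proves the results, and Section~\ref{sec: conclusion} lists what remains open.
Three technical proofs are deferred to the Appendix.

\section{Related Work}
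\label{sec: related}

Owen \cite{Owen} found core points of linear production games with transferable utilities by linear programming duality.
Without transfers, the standard route to existence is Scarf's theorem \cite{Scarf}, which is the one taken in \cite{MT}.
Kintali et al.\ \cite{Kintali} proved PPAD-completeness for balanced games given by explicit lists of coalitions and outcomes.
Greco et al.\ \cite{Greco} placed core non-emptiness at the second level of the polynomial hierarchy for games described by mixed-integer constraints.
Neither representation is that of an NTU LP game.

Foley \cite{Foley} showed that Lindahl equilibria lie in the core.
For one resource and non-negative linear valuations, they maximize Nash welfare \cite{Fain}; see \cite{TZ} for homogeneous utilities and \cite{KP} for funding caps.
These equilibria can be irrational \cite{KP}, and the resulting algorithms return approximate core points.
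Munagala, Shen, and Wang \cite{MSW} proved hardness of approximation for auditing a given outcome, even against fractional deviations.
The closest recent work is by Pyne and Verma \cite{PV}, who consider a single budget and concave utilities.
They place approximate Lindahl equilibria in PPAD.
They also show that approximating the core is PPAD-hard for non-separable piecewise-linear utilities, assuming the PCP-for-PPAD conjecture, a proof of which has recently been announced.
Our results concern exact core points, linear utilities, and a fixed number of resources.
For private goods, in contrast, a fixed number of goods makes piecewise-linear markets tractable \cite{DK}.

Several of our tools are borrowed.
The algorithm combines a convex program of Eisenberg--Gale type \cite{EG} with a fixed point over incomes, in the spirit of Negishi \cite{Negishi}.
Rounding by simultaneous Diophantine approximation comes from \cite{LLL,GLS,FT}, and Jain \cite{Jain} applied it to linear exchange markets.
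The lower bound starts from Mehta's work on bimatrix games of constant rank \cite{Mehta}, from which we also take the idea of evaluating a circuit by optimizing with rapidly decreasing weights.
Passing from the core to prices by replication is due to Debreu and Scarf \cite{DS}, and our separation step is the usual one for Aubin's fuzzy core \cite{Aubin}.
Quantitative versions such as \cite{BE} have inverse polynomial error, which is too large for our reduction.

\section{The Core of an NTU LP Game}
\label{sec: core}

Section~\ref{sec: framework} states the main theorem.
Section~\ref{sec: structure} relates core points to prices in both directions.
Section~\ref{sec: algorithm} proves the upper bounds, and Section~\ref{sec: complexity} the lower bounds.

\subsection{Mathematical Framework}
\label{sec: framework}

We use the notation of \cite{MT}.
A game has finite sets of players $N$, goods $J$, and resources $K$, and a production matrix $A\in\Q^{K\times J}$.
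Player $i$ has an endowment $b^i\in\Q^K$ and a valuation $v^i\in\Q^J$.
Let $V$ be the matrix with rows $(v^i)^T$.
For $\emptyset\neq S\subseteq N$, write $b(S)=\sum_{i\in S}b^i$ and $u(S)=\sum_{i\in S}u_i$, and let
\begin{align*}
X(S)&=\{x\in\R^J_{\ge0}: Ax\le b(S)\},\\
U(S)&=\{u\in\R^N: \text{some } x\in X(S) \text{ has } u_i\le (v^i)^Tx \text{ for all } i\in S\}.
\end{align*}
The elements of $X(S)$ are \emph{designs}.
As in \cite{MT}, every $X(\{i\})$ is assumed non-empty and bounded.
Coalition $S$ \emph{blocks} $u$ if some $x\in X(S)$ has $(v^i)^Tx>u_i$ for all $i\in S$; equivalently, $u$ is interior to $U(S)$.
The \emph{core} $C(N)$ consists of the points of $U(N)$ that no coalition blocks.

A collection $\mathcal S$ of coalitions is \emph{balanced} if there are weights $\lambda^S\ge0$ with $\sum_{S\in\mathcal S:\,i\in S}\lambda^S=1$ for all $i$.
The game is balanced if $\bigcap_{S\in\mathcal S}U(S)\subseteq U(N)$ for every such collection, and then its core is non-empty \cite{Scarf}.
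By \cite[Theorem 3.3]{MT}, a game is balanced if it satisfies the \emph{dual cone condition}
\begin{equation}
\label{eq: D}
Vx\ge0\qquad\text{for all } \emptyset\ne S\subseteq N \text{ and } x\in X(S). \tag{D}
\end{equation}

\begin{theorem}
\label{thm: main}
Consider the problem of finding a rational point of $C(N)$ in an NTU LP game that satisfies \eqref{eq: D}.
\begin{enumerate}[label=(\roman*)]
\item For $|K|\le2$, it can be solved in polynomial time.
\item For arbitrary $|K|$, it is in PPAD.
\item For every fixed $|K|\ge3$, it is PPAD-hard, even if $A$, $V$, and all $b^i$ are non-negative and each good is valued by at most three players.
\end{enumerate}
\end{theorem}

Membership in PPAD means a polynomial-time search reduction to \texttt{End-of-Line} \cite{Papadimitriou}.
Every answer that the reduction decodes must be a core point, but it need not recognize all core points.
Part (ii) is therefore compatible with the co-NP-completeness in \cite[Theorem 3.9]{MT}.

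We call a positive rational \emph{short} if it is computable from the input in polynomial time.
It then lies between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$.

\subsection{Structural Results}
\label{sec: structure}

Assign prices $\pi$ to the resources and prices $p$ to the players' utilities.
The prices at which no good makes a profit form the cone
\[
P=\{(\pi,p)\in\R^K_{\ge0}\times\R^N_{\ge0}: V^Tp\le A^T\pi\}.
\]

\subsubsection{From Prices to Exact Core Points}

We say that $w\in\R^N$ is \emph{priced} if some $(\pi,p)\in P$ has $p_iw_i>\pi^Tb^i$ for all $i\in N$.
The next lemma is Foley's argument.

\begin{lemma}
\label{lem: priced}
Assume \eqref{eq: D}.
Then $\pi^Tb^i\ge0$ for all $(\pi,p)\in P$ and $i\in N$, and no coalition blocks a priced vector.
\end{lemma}
\begin{proof}
For $(\pi,p)\in P$ and $x\in X(S)$,
\[
0\le\sum_{i\in S}p_i(v^i)^Tx\le p^TVx\le\pi^TAx\le\pi^Tb(S).
\]
The case $S=\{i\}$ gives the first claim.
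If $S$ blocks $w$ using $x$, the same chain gives $\sum_{i\in S}p_iw_i\le\pi^Tb(S)$, so $w$ is not priced.
\end{proof}

The core is a union of up to exponentially many polyhedra, and we cannot tell which of them is close to a given point.
We therefore round in a way that respects all of their inequalities at once.

\begin{lemma}
\label{lem: rounding}
There are a short $\epsilon\le1$ and a polynomial-time algorithm with the following property.
Given rational $x$ and $w$ such that no coalition blocks $w$ and
\begin{equation}
\label{eq: nearly}
x\ge0,\qquad Ax\le b(N)+\epsilon\one,\qquad w\le Vx+\epsilon\one,
\end{equation}
it returns a point of $C(N)$ and a design that attains it.
\end{lemma}
\begin{proof}
Each $U(S)$ is generated by the images of the vertices of $X(S)$ and by signed unit rays.
Vertex and facet complexity are polynomially related \cite[Theorem 10.2]{Schrijver}.
Hence there is a short integer $\Delta$ such that every $U(S)$ is described by finitely many inequalities with non-zero normals and integer coefficients of absolute value at most $\Delta$.
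Call such inequalities \emph{small}.
Enlarge $\Delta$ so that the constraints $x\ge0$, $Ax\le b(N)$, and $u\le Vx$ become small after multiplication by a common denominator of at most $\Delta$.
A coalition $S$ fails to block $w$ exactly when $w$ satisfies the weak reverse of one of the inequalities describing $U(S)$, and this reverse is also small.

Let $z=(x,w)\in\Q^d$, and set $\kappa=1/(3d\Delta)$, $Q=2^{d^2}\kappa^{-d}$, and $\epsilon=1/(3\Delta Q)$.
By \cite[Proposition 1.39]{LLL}, we can find in polynomial time an integer $1\le q\le Q$ and an integer vector $z'$ with $\|qz-z'\|_\infty\le\kappa$.
Suppose that $\alpha^Tz\le\alpha_0+\Delta\epsilon$ for a small inequality with coefficients $(\alpha,\alpha_0)$.
Then
\[
\alpha^Tz'-q\alpha_0\le d\Delta\kappa+q\Delta\epsilon\le 2/3 .
\]
The left side is an integer, so $z'/q$ satisfies the inequality exactly.
Thus $z'/q$ is feasible, and it satisfies a reversed inequality of every $U(S)$.
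\end{proof}

\subsubsection{From Core Points to Prices}

Adding identical players does not shrink the core of a public goods game, because they all enjoy the same goods.
We instead give each copy its own version of every good.
The copies have geometrically increasing sizes, so that few of them suffice for very high precision.

\begin{theorem}
\label{thm: replica}
Let $\Gamma$ be an NTU LP game with non-negative data in which each good is valued by at most three players, and let $\eta>0$ be given in binary.
In polynomial time we can construct a game $\Gamma'$ with the same resources and the same two properties, such that the following holds.
From any rational core point of $\Gamma'$, we can compute in polynomial time $\bar x\in X(N)$ and $(\pi,p)\in P$ for $\Gamma$ with
\[
\sum_{i\in N}p_i=1,\qquad \sum_{i\in N}\bigl(\pi^Tb^i-p_i(v^i)^T\bar x\bigr)^+\le\eta .
\]
\end{theorem}
\begin{proof}
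Let $H$ be a short upper bound on the utilities in $U(N)$.
Choose the least $L\ge0$ with $M:=3(2^{L+1}-1)\ge H/\eta$.
For each $i\in N$ and $0\le\ell\le L$, the game $\Gamma'$ has nine copies of $i$ with \emph{weight} $2^\ell$ and endowment $2^\ell b^i$.
The copies of $i$ have total weight $3M$.
For each good $j$, and each way of choosing one copy of every player who values $j$, it has a good with the same resource requirements as $j$.
The chosen copy of $i$ values this good at $v^i_j$, and all other copies value it at zero.
There are at most $|J|(9L+9)^3$ goods.

A design $x$ of $\Gamma$ can be implemented in $\Gamma'$, using the same resources, so that each $(v^i)^Tx$ is divided among the copies of $i$ in any prescribed proportions.
To do this, split each $x_j$ according to the product of those proportions.
Conversely, merging the versions of each good turns a design of $\Gamma'$ into one of $\Gamma$.

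Fix a core point of $\Gamma'$.
It is non-negative, since any player may produce nothing.
Let $3M\bar u_i$ be the total utility of the copies of $i$.
Merging and scaling show that some $\bar x\in X(N)$ has $V\bar x\ge\bar u$, and we find one by linear programming.
In particular, $0\le\bar u_i\le H$.

We claim that \emph{for each $i$ and each integer $m\in[M,2M]$, some set of copies of $i$ has total weight $m$ and total utility at most $m\bar u_i$}.
Let $\theta=m/(3M)$ and $s_\ell=9\theta(2^{L+1-\ell}-1)$ for $0\le\ell\le L+1$.
Then $s_0=m$, $s_{L+1}=0$, and $s_\ell-2s_{\ell+1}=9\theta\in[3,6]$.
Round each $s_\ell$ to a random integer $\tilde s_\ell\in\{\lfloor s_\ell\rfloor,\lceil s_\ell\rceil\}$ with mean $s_\ell$, and put $k_\ell=\tilde s_\ell-2\tilde s_{\ell+1}$.
Since $|k_\ell-9\theta|<3$, we have $0<k_\ell<9$.
Choose $k_\ell$ of the nine copies of weight $2^\ell$ uniformly at random.
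The total weight telescopes to $\tilde s_0=m$ in every outcome.
Each copy is chosen with probability $\theta$, so the expected total utility is $m\bar u_i$.
This proves the claim.

Now consider the linear program
\[
\max\Bigl\{\xi:\ x\ge0,\ \ t\in[0,1]^N,\ \ Ax\le\sum_{i}t_ib^i,\ \ (v^i)^Tx\ge t_i\bar u_i+\xi\ \text{ for all } i\Bigr\}.
\]
Suppose that a feasible point has $\xi>H/M$, and let $m_i=M+\lceil Mt_i\rceil$.
The design $M(\bar x+x)$ uses at most $\sum_im_ib^i$.
It gives player $i$ more than $M\bar u_i+Mt_i\bar u_i+H\ge m_i\bar u_i$.
Dividing these utilities among the sets given by the claim produces a blocking coalition in $\Gamma'$, a contradiction.

The program is feasible, so its value is attained and is at most $H/M\le\eta$.
Its dual minimizes $\sum_i(\pi^Tb^i-p_i\bar u_i)^+$ over $(\pi,p)\in P$ with $\sum_ip_i=1$.
Since $V\bar x\ge\bar u$, an optimal dual solution has the required property.
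\end{proof}

\subsection{Algorithmic Techniques}
\label{sec: algorithm}

Assume \eqref{eq: D}.
By Lemmas~\ref{lem: priced} and~\ref{lem: rounding}, it suffices to find a priced vector $w$ that satisfies \eqref{eq: nearly}.
We search for it over the simplex $\Theta=\{\theta\in\R^K_{\ge0}:\sum_k\theta_k=1\}$ of exchange rates.

Let $n=|N|$ and $\beta=1+\max_i\|b^i\|_1$, and take $\epsilon$ from Lemma~\ref{lem: rounding}.
Set
\[
\mu=\frac{\epsilon^2}{4n\beta},\qquad \gamma=\frac{\mu}{2n|K|},\qquad B_i(\theta)=\gamma+\max\{0,\theta^Tb^i\}\le\beta .
\]
We regard $B_i(\theta)$ as the income of player $i$.
For $\theta\in\Theta$, consider the program
\begin{equation}
\label{eq: program}
\max\Bigl\{\sum_{i\in N}B_i(\theta)\ln p_i-\pi^Tb(N)-\frac\mu2\|z\|_2^2\ :\ z=(\pi,p)\in P,\ p>0\Bigr\}.
\end{equation}
The proof of the following lemma is in the Appendix.

\begin{lemma}
\label{lem: program}
Program \eqref{eq: program} has a unique maximizer $z(\theta)=(\pi(\theta),p(\theta))$.
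It satisfies
\begin{equation}
\label{eq: scaling}
\sum_iB_i(\theta)=\pi(\theta)^Tb(N)+\mu\|z(\theta)\|_2^2,\qquad \mu\|z(\theta)\|_2\le\epsilon/2 ,
\end{equation}
and there is $x\ge0$ with
\begin{equation}
\label{eq: kkt}
Ax\le b(N)+\mu\pi(\theta),\qquad B_i(\theta)/p_i(\theta)=(v^i)^Tx+\mu p_i(\theta)\quad\text{for all } i.
\end{equation}
All $p_i(\theta)$ are bounded below by a short number, and $z(\cdot)$ has a short Lipschitz constant.
For rational $\theta$, we can compute $z(\theta)$ to within $\zeta$ in time polynomial in the input size and $\log(1/\zeta)$.
\end{lemma}

We want the resource prices to be proportional to the rates that generated the incomes.
Define
\[
h(\theta)=\pi(\theta)-\|\pi(\theta)\|_1\,\theta .
\]

\begin{lemma}
\label{lem: fixed}
If $\|h(\theta)\|_\infty\le\gamma/(2\beta)$, then $B_i(\theta)>\pi(\theta)^Tb^i$ for all $i$.
\end{lemma}
\begin{proof}
Write $\pi=\pi(\theta)$ and $s=\|\pi\|_1$.
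Then $|\pi^Tb^i-s\theta^Tb^i|\le\gamma/2$, which gives the conclusion if $s\le1$.
Suppose that $s>1$.
Since $\pi^Tb^i\ge0$ by Lemma~\ref{lem: priced}, we obtain $B_i(\theta)\le\pi^Tb^i+3\gamma/2$.
Summing and using \eqref{eq: scaling} gives $\|\pi\|_2^2\le 3n\gamma/(2\mu)<1/|K|$.
This contradicts $\|\pi\|_1>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(i) and (ii)]
By Lemma~\ref{lem: program}, $h$ has a short Lipschitz constant $\Lambda$ in the $\ell_\infty$ norm.
Choose a short $\zeta$ and a short integer $M$ with $|K|(2\zeta+\Lambda/M)\le\gamma/(2\beta)$.
For each $\theta\in\Theta$ with $M\theta$ integral, compute $h(\theta)$ to within $\zeta$ by a fixed deterministic procedure.
Label $\theta$ with the first index in its support that minimizes the computed value.
The entries of $h(\theta)$ sum to zero and are non-negative outside the support of $\theta$.
Hence the label $k$ satisfies $h_k(\theta)\le2\zeta$.

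By Sperner's lemma, there are $|K|$ grid points with distinct labels at mutual distance at most $1/M$.
For a polynomial-time labeling with $M$ in binary, finding them is in PPAD; see \cite{Papadimitriou} and the proof of \cite[Proposition 2.2]{EY}.
For $|K|=1$ there is nothing to find.
For $|K|=2$, the endpoints of $\Theta$ have different labels, and bisection takes $O(\log M)$ steps.

Let $\theta$ be one of these points.
Every entry of $h(\theta)$ is at most $2\zeta+\Lambda/M$, and the entries sum to zero, so Lemma~\ref{lem: fixed} applies.
Compute a rational $w$ with $0\le w_i-B_i(\theta)/p_i(\theta)\le\epsilon/2$ for all $i$.
Then $z(\theta)$ shows that $w$ is priced.
By \eqref{eq: scaling} and \eqref{eq: kkt}, system \eqref{eq: nearly} has a solution $x$, and we find a rational one by linear programming.
Lemmas~\ref{lem: priced} and~\ref{lem: rounding} now give an exact core point.
\end{proof}

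\subsection{Complexity}
\label{sec: complexity}

\subsubsection{Three Resources}

A \emph{linear circuit} uses rational constants and gates for addition, maximum, and multiplication by a rational constant.
Mehta \cite{Mehta} proved that finding an exact fixed point of a map $F_0:[0,1]^2\to[0,1]^2$ given by such a circuit is PPAD-hard.
We need the following form of this problem, which we derive in the Appendix.

\begin{lemma}
\label{lem: normal}
From $F_0$ we can construct in polynomial time a map $F:[0,3]^2\to[1,2]^2$ and a short $\epsilon_0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Any rational $\tau$ with $\|F(\tau)-\tau\|_\infty\le\epsilon_0$ yields a fixed point of $F_0$ in polynomial time.
\item $F_k(\tau)=y_{o(k)}(\tau)$ for $k=1,2$ and some indices $o(k)\ge3$, where $y_1=\tau_1$, $y_2=\tau_2$, and
\[
y_g=\min_{j\in J_g}\Bigl(c_j-\sum_{h<g}a_{hj}y_h\Bigr)\qquad(3\le g\le m).
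\]
Here $c_j>0$ and $a_{hj}\ge0$, and at most two $a_{hj}$ are non-zero for each $j$.
Moreover, $y_g(\tau)\in[1,2]$ for all $g\ge3$ and $\tau\in[0,3]^2$.
\end{enumerate}
\end{lemma}

Let $a\ge1$ bound all $a_{hj}$, and set
\[
\rho=\min\{\epsilon_0/2,\ 1/(64a)\},\qquad \sigma=\rho^{m+3},\qquad\delta=\sigma/8,\qquad\eta=\sigma^2 .
\]
We define a game $\Gamma$ with resources $0,1,2$ and corresponding unit vectors $e_0,e_1,e_2$.
Throughout this subsection, $k$ ranges over $\{1,2\}$ and $g$ over $\{3,\dots,m\}$.
The game has \emph{input} players $k$, \emph{gate} players $g$, and \emph{buffer} players $k^*$, with endowments
\[
b^k=e_k,\qquad b^g=\rho^ge_0,\qquad b^{k^*}=(1-\sigma)\delta^{-1}e_0 .
\]
We specify the goods through the inequalities of $P$.
Each inequality below is one good, with its valuations on the left and its resource requirements on the right:
\begin{equation}
\label{eq: goods}
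\begin{aligned}
p_g+\textstyle\sum_{h<g}a_{hj}p_h&\le c_j\pi_0\quad(j\in J_g), &\qquad p_{o(k)}&\le\pi_k,\\
p_{k^*}+\delta p_k&\le\pi_0+\delta\pi_k, & p_i&\le3\pi_0\quad(i\in N).
\end{aligned}
\end{equation}
The data are non-negative, every good needs some resource, and each good is valued by at most three players.

The idea is that the decreasing incomes force the prices $p_g$ to evaluate the circuit at $(p_1,p_2)$.
The outputs set the resource prices $\pi_k$, which are the incomes of the input players and in turn set $p_k$.
The buffers keep the demands of the gates from disturbing this feedback.

\begin{lemma}
\label{lem: gadget}
Let $x\in X(N)$, $u=Vx$, and $(\pi,p)\in P$ satisfy $\pi_0=1$ and $\sum_i(\pi^Tb^i-p_iu_i)^+\le\eta$.
Then $\|F(p_1,p_2)-(p_1,p_2)\|_\infty\le2\rho$.
\end{lemma}
\begin{proof}
Since $p^Tu\le\pi^Tb(N)$, the hypothesis gives
\begin{equation}
\label{eq: budget}
|p_iu_i-\pi^Tb^i|\le\eta\qquad\text{for all } i .
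\end{equation}
It also gives $p^Tu\ge\pi^Tb(N)-\eta$.
Let $(\pi',p')$ satisfy \eqref{eq: goods} with $\pi'\ge0$ and $\pi'_0=1$; the sign of $p'$ plays no role.
Then $(p')^Tu\le(\pi')^Tb(N)$.
Resources $1$ and $2$ each have total supply one, so
\begin{equation}
\label{eq: test}
(p'-p)^Tu\le\sum_k(\pi'_k-\pi_k)+\eta .
\end{equation}
We apply \eqref{eq: test} to several choices of $(\pi',p')$, recalling that $0\le p_i\le3$ for all $i$.

\emph{The buffers.}
Let $r_k=1-\delta u_{k^*}$.
By \eqref{eq: budget}, $p_{k^*}(1-r_k)$ is within $\eta$ of $1-\sigma$, and in particular $u_{k^*}\ge1$.
Raise $p_{k^*}$ alone to $\min\{3,1+\delta(\pi_k-p_k)\}$, which is at least $1-3\delta$.
Then \eqref{eq: test} gives $p_{k^*}\ge1-3\delta-\eta$.
As $3\delta+2\eta\le\sigma/2$,
\[
1-r_k\le\frac{1-\sigma+\eta}{1-3\delta-\eta}\le1-\sigma/2 .
\]
Next, lower $\pi_k$ by $\xi=\pi_k-p_{o(k)}\ge0$ and lower $p_{k^*}$ by $\delta\xi$.
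Then \eqref{eq: test} gives $r_k\xi\le\eta$, so
\begin{equation}
\label{eq: output}
0\le\pi_k-p_{o(k)}\le2\sigma .
\end{equation}
Hence $\pi_k\le4$ and $p_{k^*}\le1+4\delta$, which yields $1-r_k\ge(1-\sigma-\eta)/(1+4\delta)\ge1-2\sigma$.
Thus $0\le r_k\le2\sigma$.

\emph{Prices given by the circuit.}
For $\tau\in[0,3]^2$, take $p'_h=y_h(\tau)$ for $1\le h\le m$, $\pi'_k=F_k(\tau)$, and $p'_{k^*}=1+\delta(\pi'_k-\tau_k)$.
These prices satisfy \eqref{eq: goods}, and $p'_{k^*}-p_{k^*}\ge\delta[(\pi'_k-\pi_k)-(\tau_k-p_k)]$.
Substituting in \eqref{eq: test} gives
\begin{equation}
\label{eq: key}
\begin{aligned}
\sum_k(u_k-1)(\tau_k-p_k)+\sum_gu_g\bigl(y_g(\tau)-p_g\bigr)
&\le\sum_kr_k\bigl[(\pi'_k-\pi_k)-(\tau_k-p_k)\bigr]+\eta\\
&\le21\sigma .
\end{aligned}
\end{equation}

\emph{The gates.}
Take $\tau=(p_1,p_2)$ and let $d_h=y_h(\tau)-p_h$, so that $d_1=d_2=0$.
Let $\omega_g=p_gu_g/y_g(\tau)$, which lies in $[\rho^g/4,2\rho^g]$ by \eqref{eq: budget}.
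Since $u_gd_g-\omega_gd_g=u_gd_g^2/y_g(\tau)\ge0$, inequality \eqref{eq: key} gives $\sum_g\omega_gd_g\le21\sigma$.
The good $j\in J_g$ that attains the minimum in $y_g(\tau)$ shows that $d_g\ge-a\sum_{h<g}|d_h|$.
Therefore
\[
|d_g|\le d_g+2a\sum_{h<g}|d_h| .
\]
For $h\ge3$ we have $2a\sum_{g>h}\omega_g\le8a\rho^{h+1}\le\omega_h/2$.
Multiplying the last display by $\omega_g$ and summing now gives $\sum_g\omega_g|d_g|\le42\sigma$.
Hence $|d_g|\le168\rho^3$ for all $g$.
With \eqref{eq: output}, this yields
\begin{equation}
\label{eq: pi}
|\pi_k-F_k(p_1,p_2)|\le170\rho^3 ,
\end{equation}
and in particular $\pi_k\le3$.

\emph{The inputs.}
Let $\tau$ be $(p_1,p_2)$ with its $k$th entry replaced by $\pi_k$.
By \eqref{eq: key},
\[
(u_k-1)(\pi_k-p_k)\le21\sigma+\sum_gp_gu_g\le25\rho^3 .
\]
Multiply by $p_k\in[0,3]$ and use $|p_ku_k-\pi_k|\le\eta$.
We obtain $(\pi_k-p_k)^2\le75\rho^3+3\eta\le81\rho^3$.
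Since $\rho\le1/64$, this and \eqref{eq: pi} give $|F_k(p_1,p_2)-p_k|\le170\rho^3+9\rho^{3/2}\le2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(iii)]
Apply Theorem~\ref{thm: replica} to $\Gamma$ with tolerance $\eta/(3|N|)$.
The game $\Gamma'$ has three resources and non-negative data, so it satisfies \eqref{eq: D}.
Any of its core points yields prices with $1=\sum_ip_i\le3|N|\pi_0$, by \eqref{eq: goods}.
After division by $\pi_0$, these prices satisfy the hypothesis of Lemma~\ref{lem: gadget}.
Since $2\rho\le\epsilon_0$, Lemma~\ref{lem: normal} then produces a fixed point of $F_0$.
For $|K|>3$, add unused resources.
\end{proof}

\subsubsection{Welfare and Non-Emptiness}

The cutting plane method of \cite{MT} aims at the best core point, which is harder to find than an arbitrary one.

\begin{theorem}
\label{thm: sigma}
The following problems are $\Sigma_2^p$-complete, even if $|K|=1$, $A$ is a row of ones, and $b^i=1$ for all $i$.
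\begin{enumerate}[label=(\roman*)]
\item For $V\ge0$, decide whether some $u\in C(N)$ has $\sum_iu_i$ at least a given target. The same holds for $\min_iu_i$.
\item Decide whether $C(N)\neq\emptyset$. Hardness holds even if only one good has negative valuations.
\end{enumerate}
\end{theorem}
\begin{proof}
By the proof of Lemma~\ref{lem: rounding}, the core is a finite union of polyhedra given by small inequalities.
If it contains a point meeting the target, it therefore contains one of polynomial size.
Core membership is in co-NP, so the problems are in $\Sigma_2^p$.

For hardness, take a CNF formula $\psi$ in $t$ variables, of which $r\ge1$ are called \emph{outer}.
Call an assignment to the outer variables \emph{winning} if it has no extension that satisfies $\psi$.
Deciding whether a winning assignment exists is $\Sigma_2^p$-complete \cite{Stockmeyer}.
We add to $\psi$ the clause $\ell\vee\bar\ell$ for each variable.

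As in the reduction of \cite{MT}, we use nearly uniform valuations to fix the size of a blocking coalition.
The players are a \emph{selector} for each literal, a \emph{checker} for each clause, a \emph{switch} for each outer literal, and one more player $d$.
The switch for $\ell$ also counts as a checker, with clause $\{\ell\}$.
Let $c>t$ be the number of checkers, and put $s=c+t$, $n=|N|=c+2t+1$, and $\kappa=1/(4rtn)$.
There is a \emph{literal good} for each literal and a \emph{common good} for each outer literal.
The valuations, which all lie in $[0,1]$, are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Player & Literal good $\ell$ & Common good $\ell$\\
\hline
selector $\ell'$ & $(1+\kappa)(t/s)\one_{\ell=\ell'}$ & $1/n$\\
checker of clause $C$ of $\psi$ & $(1+2rt\kappa\one_{\ell\in C})/s$ & $(1+\kappa/2)/n$\\
switch $\ell'$ & $(1+2rt\kappa\one_{\ell=\ell'})/s$ & $\bigl(1+\kappa(r\one_{\ell=\ell'}-r\one_{\bar\ell=\ell'}-\tfrac12)\bigr)/n$\\
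$d$ & $0$ & $1/n$\\
\hline
\end{tabular}
\end{center}
For $\lambda\ge0$ indexed by the outer literals with $\sum_\ell\lambda_\ell=r$, let $u^\lambda$ be the utility vector obtained by spending $n\lambda_\ell/r$ on each common good $\ell$.
It gives $1$ to $d$ and to the selectors, $1+\kappa/2$ to the checkers of $\psi$, and $1+\kappa(\lambda_\ell-\lambda_{\bar\ell}-1/2)$ to switch $\ell$.
We prove the following in the Appendix.

\begin{lemma}
\label{lem: winning}
If there is no winning assignment, then every $u^\lambda$ is blocked by a coalition that omits $d$.
If $\lambda$ is the indicator of the true literals of a winning assignment, then $u^\lambda\in C(N)$.
\end{lemma}

A point of $U(N)$ with $u_d\ge1$ satisfies $u\le u^\lambda$ for some $\lambda$.
So the core contains a point with $u_d\ge1$ exactly when a winning assignment exists.
Rescaling the valuation of $d$ only rescales that coordinate of the core.
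If we halve it, the maximin target $1/2$ is met exactly when a winning assignment exists.
If we multiply it by $n^2$, all common goods have the same total valuation $T>n$, while literal goods have total valuation less than $n$.
The utilitarian target $nT$ is then met exactly by the rescaled vectors $u^\lambda$.
This proves (i).

For (ii), return to the original valuations and add a good worth $1$ to $d$ and $-n^2$ to everyone else.
Suppose that a design in $X(N)$ spends $e$ on this good and $y$ on literal goods, and gives $d$ at least $1$.
Then $e+(n-e-y)/n\ge1$, so $y\le(n-1)e$.
Any other player receives at most $y-n^2e\le0$ from these goods.
Consequently,
\begin{equation}
\label{eq: dominated}
\text{for some } \lambda, \text{ the design gives every } i\ne d \text{ at most } u^\lambda_i .
\end{equation}
Every core point has $u_d\ge1$, since $d$ can obtain this alone.
If there is no winning assignment, \eqref{eq: dominated} and Lemma~\ref{lem: winning} show that the core is empty.

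Conversely, let $\lambda$ come from a winning assignment, and suppose that $S$ blocks $u^\lambda$.
If $d\notin S$, the new good can be dropped, contrary to Lemma~\ref{lem: winning}.
The coalition $\{d\}$ obtains at most $1$, and $S=N$ is excluded by applying \eqref{eq: dominated} to a selector.
In the remaining case $|S|\le n-1$, so $d$ needs more than $1/n$ units of the new good.
This gives the other members of $S$ negative utility.
Hence $u^\lambda\in C(N)$.
\end{proof}

\subsubsection{Certifying a Core Point}

The conjecture in \cite[Section 3.2.3]{MT} is that the hardness of verification can be made to hold for all points of the core.
It is stated informally, and we read it as follows.
Call a class of games \emph{certifiable} if there is a polynomial-time verifier such that, on each game of the class, it accepts a vector $u$ with a certificate only if $u\in C(N)$, and it accepts at least one such pair of polynomial size.
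The conjecture asserts that certification is impossible.
Its truth depends on the class.

\begin{theorem}
\label{thm: conjecture}
\begin{enumerate}[label=(\roman*)]
\item The NTU LP games that satisfy \eqref{eq: D} are certifiable.
\item The balanced NTU LP games are not certifiable unless $\mathrm{NP}=\text{\upshape co-NP}$.
Their core points cannot be found in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), a certificate consists of rational $(x,w)$ satisfying \eqref{eq: nearly} and rational $(\pi,p)$ showing that $w$ is priced.
The verifier checks these inequalities, runs the algorithm of Lemma~\ref{lem: rounding}, and compares the output with $u$.
Section~\ref{sec: algorithm} produces suitable $x$ and $w$ of polynomial size.
Given $w$, the prices can be taken from the linear system $(\pi,p)\in P$, $p_iw_i-\pi^Tb^i\ge1$.

For (ii), take CNF formulas $\phi_1,\phi_2$ on disjoint variables.
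We may assume that each has a clause, by adding a tautology.
For $h=1,2$, let $N_h$ contain a leader $a_h$ and one player for each literal over the variables of $\phi_h$.
Let $N=N_1\cup N_2$ and $n=|N|$.
The goods are $z_\ell$ for each literal, $r_1$, $r_2$, $g$, and transfers $f_{ii'}$ for $i\ne i'$.
Writing $y_i=\one_{i\in S}$, define $X(S)$ by non-negativity and
\begin{gather*}
z_\ell\le y_\ell,\qquad r_h\le y_{a_h},\qquad r_h\le\sum_{\ell\in C}z_\ell\quad(C\text{ a clause of }\phi_h),\\
g\le y_i\quad(i\in N),\qquad f_{ii'}\le y_i+n^2g,\qquad f_{ii'}\le y_{i'}+n^2g .
\end{gather*}
Each inequality is a resource, so this describes an NTU LP game.
Good $r_h$ is worth $1$ to $a_h$, good $g$ is worth $1$ to $a_1$, and good $z_\ell$ is worth $-1$ to $\bar\ell$.
The transfer $f_{ii'}$ is worth $-1$ to $i$ and $1$ to $i'$.
All other valuations are zero.

If $S\neq N$, then $g=0$ and transfers stay within $S$.
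Thus, for every $S$, the total utility of $S$ is
\[
g+\sum_{h=1,2}\Bigl(r_h-\sum_{\ell\in N_h:\ \bar\ell\in S}z_\ell\Bigr).
\]
The $h$th summand is at most $y_{a_h}$.
It is at most zero if some clause of $\phi_h$ contains no literal $\ell$ with $\ell\in S$ and $\bar\ell\notin S$.
Such a clause exists if $\phi_h$ is unsatisfiable, and also if $S=N$.

Suppose that at least one formula is unsatisfiable, and let $h$ be the index of the other.
Then $u(S)\le y_{a_h}$ on $U(S)$ for every $S$.
We claim that the game is balanced.
Let $\mathcal S$ be a balanced collection, where we may assume $N\notin\mathcal S$, and let $u\in\bigcap_{S\in\mathcal S}U(S)$.
Then $u(N)=\sum_S\lambda^Su(S)\le1$.
Also $u\le n\one$, since no member of a proper coalition can obtain more than $n$.
Increase $u$ until $u(N)=1$ while keeping $u\le n\one$, so that $|u_i|\le n^2$ for all $i$.
The grand coalition attains this vector using $g=1$ and transfers to and from $a_1$.
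This proves the claim.

Every core point has $u\ge0$ and $u(N)\le1$.
If $\phi_h$ is satisfiable, then $a_h$ and the true literals of a satisfying assignment can produce one unit of utility and divide it in any proportions.
Hence $u(N_h)\ge1$.
Given a core point, select $\phi_1$ if $u(N_1)\ge1$, and select $\phi_2$ otherwise.
If exactly one formula is satisfiable, this rule selects it.

We finish with Selman's self-reduction \cite{Selman}.
Given a formula, substitute both values for one variable, apply the rule to the two results, and continue with the selected formula.
If both results are satisfiable, the game need not be balanced, but then either choice preserves satisfiability.
So a polynomial-time algorithm for balanced games, stopped at its time bound, decides satisfiability.
Given a verifier instead, guess an accepted vector and certificate at every step, and accept if the final constant formula is false.
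An unsatisfiable formula leads only to balanced games and so has an accepting run.
A satisfiable formula has none.
Thus $\text{co-NP}\subseteq\text{NP}$.
\end{proof}

The instances in \cite[Theorem 3.9]{MT} have one resource and satisfy \eqref{eq: D}.
The authors suggest modifying them so that $u^*\in C(N)$ implies $C(N)=\{u^*\}$.
This cannot be done within that class unless $\text{P}=\text{NP}$: we could compute a core point by Theorem~\ref{thm: main}(i) and compare it with $u^*$.

\section{Conclusion}
\label{sec: conclusion}

We have classified the search for a core point under the dual cone condition for every number of resources.
In particular, unless PPAD has polynomial-time algorithms, no core-stable generalization of Lindahl equilibrium can be computed exactly and efficiently for all NTU LP games, whereas two resources can be handled.

Some questions remain.
Our three-resource instances use numbers of exponentially different magnitudes, so they say nothing about coarse approximations or data given in unary.
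The games in Theorem~\ref{thm: conjecture}(ii) use many resources, and we do not know whether a fixed number suffices.
Finally, our algorithm relies on the ellipsoid method and lattice reduction, and a practical exact method would be valuable.

\section*{Appendix: Additional Proofs}

\subsection*{Proof of Lemma~\ref{lem: program}}
\begin{proof}
The sets $X(\{i\})$ are non-empty and bounded, so no non-zero $x\ge0$ has $Ax\le0$.
By Farkas' lemma, some $\pi\ge0$ has $A^T\pi>0$.
Thus $P$ contains points with $p>0$.
The objective is strongly concave and has compact superlevel sets, so it has a unique maximizer $z=(\pi,p)$.

Since $P$ is a cone, the derivative of the objective along the ray through $z$ vanishes.
This is the equation in \eqref{eq: scaling}.
By Lemma~\ref{lem: priced}, $\pi^Tb(N)\ge0$.
Hence $\mu\|z\|_2^2\le n\beta$, which gives $\mu\|z\|_2\le\epsilon/2$.
The constraints are linear, so the Karush--Kuhn--Tucker conditions hold.
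With $x$ as the multiplier of $V^Tp\le A^T\pi$, they give \eqref{eq: kkt}.

Let $R$ be a short upper bound on all $(v^i)^Tx+1$ over the polytope $\{x\ge0:Ax\le b(N)+\one\}$.
Then \eqref{eq: kkt} gives $p_i\ge\gamma/R$.
Let $z'$ be the maximizer for $\theta'$.
Adding the first-order optimality conditions of $z$ and $z'$ and using strong concavity, we obtain
\[
\mu\|z-z'\|_2^2\le\sum_i\bigl(B_i(\theta)-B_i(\theta')\bigr)\frac{p_i-p'_i}{p'_i}\le\frac{Rn\beta}{\gamma}\,\|\theta-\theta'\|_\infty\|z-z'\|_2 .
\]
This is the Lipschitz bound.

Finally, $z$ lies in the explicit rational polytope $P\cap\{p\ge(\gamma/R)\one,\ \|z\|_\infty\le1/\mu\}$.
There the objective is concave, has a short Lipschitz constant, and can be evaluated to any precision in polynomial time.
The ellipsoid method \cite{GLS} finds a point of this polytope whose value is within $\mu\zeta^2/2$ of the optimum, in time polynomial in the input size and $\log(1/\zeta)$.
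By strong concavity, this point is within $\zeta$ of $z$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem: normal}}
\begin{proof}
Let $F(\tau)=\one+F_0(\hat\tau)$, where $\hat\tau_k=\min\{1,\max\{0,\tau_k-1\}\}$.
This map has a linear circuit, and its fixed points are those of $F_0$ shifted by $\one$.

For (a) we use the standard argument of \cite{EY}.
Fix at each maximum gate the branch taken at $\tau$.
The inputs consistent with these branches form a polygon on which $F$ is affine.
Minimizing $\|F(\tau')-\tau'\|_\infty$ over this polygon is a linear program whose size is polynomial in that of the circuit.
Hence there is a short $\epsilon_0$, independent of the branches, such that its value is either zero or greater than $\epsilon_0$.
If $\|F(\tau)-\tau\|_\infty\le\epsilon_0$, solving the program gives a fixed point.

For (b), let $H$ be a short bound on the absolute values of all inputs and gates over $[0,3]^2$.
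Encode a value $z$ by $\enc{z}=3/2+z/(2H)\in[1,2]$.
Constants need no inputs, and the other operations are expressed by
\begin{gather*}
\enc{-\tau_k}=\tfrac32-\tfrac{1}{2H}y_k,\qquad
\enc{-z}=3-\enc z,\qquad
\enc{-z-z'}=\tfrac92-\enc z-\enc{z'},\\
\enc{-\zeta z}=\tfrac32(1+\zeta)-\zeta\enc z\quad(\zeta\ge0),\qquad
\enc{-\max\{z,z'\}}=\min\{3-\enc z,\ 3-\enc{z'}\}.
\end{gather*}
These identities compute the encoding of every gate and of its negative.
Each output $z\in[1,2]$ is then recovered as $z=3H-2H\enc{-z}$.
All of these expressions have the required form.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem: winning}}
\begin{proof}
Suppose that there is no winning assignment, and fix $\lambda$.
For each outer variable, make true a literal $\ell$ with $\lambda_\ell\ge\lambda_{\bar\ell}$.
Extend this to a satisfying assignment.
The $t$ selectors of true literals and all the checkers have total budget $s$.
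Let them spend $s/t$ on the literal good of each true literal.
Each selector obtains $1+\kappa$.
Each checker of $\psi$ and each true switch obtains at least $1+2r\kappa$, which exceeds her utility in $u^\lambda$.
Each false switch obtains $1$, whereas she had at most $1-\kappa/2$.
This coalition blocks $u^\lambda$.

Now let $\lambda$ come from a winning assignment.
The true switches and the checkers of $\psi$ have utility $1+\kappa/2$, and the false switches have $1-3\kappa/2$.
Suppose that $S$ blocks $u^\lambda$, and let $t'$ be the number of selectors in $S$.
Player $d$ already has her largest possible utility, so $d\notin S$ and $|S|<n$.
The selectors in $S$ together value each good at no more than $\max\{(1+\kappa)t/s,\ t'/n\}$.
If $t'\ge1$, their total utility must exceed $t'$, and so
\begin{equation}
\label{eq: selectors}
t'<|S|(1+\kappa)t/s .
\end{equation}
Since $s>2t$, this excludes $|S|=t'$, so $S$ contains a checker.

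A checker values each common good at no more than $(1+\kappa r)/n\le1/s$, and each literal good at no more than $(1+\frac1{2n})/s$.
If $|S|\le s-1$, she obtains at most $1-\frac1{2n}\le1-3\kappa/2$, which is not an improvement.
Hence $|S|\ge s$ and $t'\ge t$.
Substituting $|S|\le c+t'$ in \eqref{eq: selectors} gives $c(t'-t)<\kappa tn<1$.
Thus $t'=t$, $|S|=s$, and $S$ contains every checker.

Call a literal \emph{selected} if its selector is in $S$, and let $y$ be the spending on the literal goods of unselected literals.
The selectors in $S$ obtain at most $(s-y)(1+\kappa)t/s$ in total, and this must exceed $t$.
Hence $y<\kappa s$.
A checker whose clause contains no selected literal therefore obtains at most $1+2rt\kappa y/s<1+\kappa/2$.
It follows that every clause of $\psi$ contains a selected literal, and that every true outer literal is selected.
Because $\psi$ contains the clauses $\ell\vee\bar\ell$ and exactly $t$ literals are selected, these literals form an assignment.
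It satisfies $\psi$ and extends the winning assignment, a contradiction.
\end{proof}

\end{document}
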